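# A uniform virtual Haken theorem for Dehn fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which sets of surgeries on a hyperbolic two-bridge knot have Haken covers of bounded degree. This follows from a uniform version of Agol's largeness theorem, valid for all closed hyperbolic 3-manifolds of bounded volume. We also extend Walsh's theorem on dihedral covers from the range $p/q<1/4$ to every two-bridge knot other than the trefoil and the figure-eight, with an explicit set of slopes.

## 1. Introduction

All 3-manifolds are compact, connected and orientable. Outside Section 6, their boundary is empty or a union of tori. "Hyperbolic" includes finite volume. A group is *large* if a finite-index subgroup surjects onto the free group $F_2$. For a closed 3-manifold $N$, let

- $d_H(N)$ be the least degree of a Haken cover of $N$;
- $d_F(N)$ be the least index of a subgroup of $\pi_1N$ that surjects onto $F_2$.

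If $N$ is irreducible, then $d_H(N)\le d_F(N)$. Surgery coefficients $m/l$ are in lowest terms with $l\ge1$, and $\Delta$ denotes the intersection number of slopes.

### Previous results

Walsh [Wa] showed that, for $0<p/q<1/4$, the $2q$-fold dihedral cover of the exterior of the two-bridge knot $K_{p/q}$ contains a closed incompressible surface. She deduced that infinitely many non-Haken surgeries on these knots have $d_H\le 2q$. Her argument discards an unspecified finite set of slopes.

Other virtually Haken fillings were found by Baker [Ba], Cooper–Long [CL], Dunfield–Thurston [DT] and Masters–Menasco–Zhang [MMZ]. Cooper–Walsh [CW] obtained infinitely many on every nontrivial knot.

The best general result is due to Agol [Ag], building on work of Kahn–Markovic, Bergeron–Wise and Wise: $d_F(N)<\infty$ for every closed hyperbolic $N$. It does not bound the degree over an infinite family. The uniform bounds that I know of apply to particular congruence classes of slopes. They come either from one fixed cover, as in [Wa, CL, MMZ], or from combining Agol's theorem with (T2) below, where the modulus is uncontrolled.

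### New results

**Theorem A.** *Let $K$ be a hyperbolic two-bridge knot and let $\mathcal A\subset\mathbb Q$. Then $d_H(K(r))$ is bounded for $r\in\mathcal A$ if and only if some positive integer divides none of the denominators of the elements of $\mathcal A$.*

For example, one bound works for all integral surgeries, and indeed for all surgeries with odd denominator. For $d_F$ there is an exact answer for every one-cusped manifold.

**Theorem B.** *Let $M$ be a one-cusped hyperbolic 3-manifold. Let $E$ be the finite set of slopes $\beta$ for which $\pi_1M(\beta)$ is not large. Then $d_F(M(\alpha))$ is bounded on a set $\mathcal A$ of slopes if and only if there is $n\geq1$ with $n\nmid\Delta(\alpha,\beta)$ for all $\alpha\in\mathcal A$ and $\beta\in E$.*

Call a finite group *elementary* if it has a normal subgroup of index at most $60$ that is metabelian and generated by three elements. The groups $(\mathbb Z/p)^9$ are non-elementary, as is every non-abelian finite simple group other than $A_5$.

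**Theorem C.** *Let $Q$ be a non-elementary finite group.*

1. *For every 3-manifold $X$, $d_F$ is bounded on the closed Dehn fillings of $X$ whose fundamental groups surject onto $Q$.*
2. *For every $V$, $d_F$, and hence $d_H$, is bounded on the closed hyperbolic 3-manifolds of volume at most $V$ whose fundamental groups surject onto $Q$.*

*Conversely, if $d_F(N)\le d$, then $\pi_1N$ has a non-elementary quotient that embeds in the symmetric group $S_{360d}$.*

Thus, on a family of bounded volume, $d_F$ is bounded exactly when the least order of a non-elementary quotient is bounded.

The upper bounds in Theorems A–C are not explicit. The last theorem is explicit. Every two-bridge knot other than the trefoil and the figure-eight is, up to mirror image, $K_{p/q}$ with $q$ odd and $1\le p\le (q-3)/2$. Indeed, take $0<p<q/2$; if $p=(q-1)/2$ and $q\ge7$, replace $p$ by $2\equiv-p^{-1}\pmod q$. We fix the chirality in §6.1. Put
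$$s=1+\sum_{k=1}^{q-1}\operatorname{sign}\Big(\sin\frac{2\pi k}{q}\,\sin\frac{2\pi kp}{q}\Big).$$

**Theorem D.** *Let $1\le p\le(q-3)/2$. Suppose that $m$ is even, $l\ge2$ and $|m-2sl|\ge4$. Then the $2q$-fold dihedral cover of $K_{p/q}(m/l)$ is Haken, and contains a closed incompressible surface of genus $2p-1$.*

The manifolds $K_{p/q}(m/l)$ here are non-Haken [HT]. So Theorem D implies Walsh's theorem on virtually Haken fillings and removes the restriction $p/q<1/4$.

To prove Theorems B and C, we compactify the set of slopes profinitely. We then show that filling along any limit slope gives either a large group or only elementary finite quotients (Proposition 5). The use of a common quotient to pass virtual properties between fillings goes back at least to [DT].

## 2. Tools

We use geometrization and the following results.

**(T1)** A hyperbolic group that is not virtually cyclic, and acts properly and cocompactly on a CAT(0) cube complex, is large. Closed hyperbolic 3-manifold groups are large [Ag].

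**(T2)** If $G$ is finitely generated and large and $g\in G$, then $G/\langle\langle g^k\rangle\rangle$ is large for some $k\ge1$ [La, OO].

**(T3)** The volumes of hyperbolic 3-manifolds form a well-ordered set. The hyperbolic 3-manifolds of volume at most $V$ are Dehn fillings of finitely many manifolds (Jørgensen–Thurston [Th]).

**(T4)** An amalgam $Q_1*_AQ_2$ of finite groups is large unless one index $[Q_i:A]$ is $1$ or both are $2$. An HNN extension of a finite group along a proper subgroup is large. (These groups are virtually free with negative Euler characteristic.)

The first lemma is essentially due to Einstein–Groves. We need it for *all* sufficiently long finite-index subgroups, so we give the derivation.

**Lemma 1.** *Let $Y$ be hyperbolic, with group $G$ and peripheral subgroups $P_1,\dots,P_r$. There is a finite set $\mathcal B\subset G\setminus\{1\}$ such that $\bar G=G/\langle\langle\Lambda_1,\dots,\Lambda_r\rangle\rangle$ is large whenever the subgroups $\Lambda_j\le P_j$ have finite index and miss $\mathcal B$.*

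*Proof.* For $r=0$ this is (T1). Otherwise we use [EG, Theorem 3.1 and its proof], which rests on [CF]. It gives a cocompact action of $G$ on a CAT(0) cube complex $C$, dual to finitely many closed immersed quasi-Fuchsian surfaces. Each nontrivial cell stabilizer has finite index in a maximal parabolic subgroup.

Since the surfaces are closed and quasi-Fuchsian, hyperplane stabilizers contain no parabolics. So a parabolic element fixes at most one vertex: if it fixed two, a power would preserve each of the finitely many hyperplanes between them. Hence a cell with nontrivial stabilizer $A$ is a vertex, and is the only vertex fixed by $A$. The maximal parabolic subgroup containing $A$ is abelian, so it also fixes this vertex and equals $A$.

We may therefore apply [EG, Proposition 2.3], a consequence of [GM], with its collection $\mathcal Q$ equal to $\{P_j\}$. Every filling is then a $\mathcal Q$-filling. The proposition says that the quotient of $C$ by $\ker(G\to\bar G)$ is a CAT(0) cube complex, provided the $\Lambda_j$ miss a certain finite set.

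The group $\bar G$ acts cocompactly on this complex. Its cell stabilizers are images of those of $G$, so they are finite and abelian. In particular, every finite subgroup of $\bar G$ is abelian, since it fixes a point.

Fix $g\neq1$ in the third derived subgroup of $G$. By [Os, Theorem 1.1], after enlarging the finite set, $\bar G$ is hyperbolic and $g$ survives in $\bar G$. If $\bar G$ were virtually cyclic, it would have a finite abelian normal subgroup with quotient $1$, $\mathbb Z$ or $D_\infty$. Its third derived subgroup would then be trivial, which is false. Now apply (T1). ∎

Let $v(X)$ be the largest volume of a hyperbolic piece in the prime and torus decomposition of $X$, or $0$ if there is no such piece. The next lemma is standard.

**Lemma 2.** *If $Y'$ is obtained by filling one cusp of a hyperbolic manifold $Y$, then $v(Y')<\operatorname{vol}(Y)$.*

*Proof.* Give the core of the filling cone angle $2\pi/k$. For large $k$, the resulting orbifold $O$ is hyperbolic and $\operatorname{vol}(O)<\operatorname{vol}(Y)$ [Th, NZ]. A $d$-fold manifold cover of $O$ maps properly to $Y'$ with degree $d$. Hence $v_3\|Y'\|\le\operatorname{vol}(O)$, where $\|\cdot\|$ is simplicial volume and $v_3$ is the volume of the regular ideal tetrahedron. Finally, $v_3\|Y'\|$ is the total volume of the hyperbolic pieces of $Y'$ [So]. ∎

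## 3. Filling along profinite slopes

Let $T$ be a torus and $P=\pi_1T$, written additively. A *profinite slope* on $T$ is a sequence $\xi=(\xi_n)_{n\geq 1}$ of subgroups of $P$ such that
$$P/\xi_n\cong\mathbb Z/n,\qquad \xi_n=\xi_{kn}+nP\quad\text{for all }k,n.$$
The profinite slopes form an inverse limit of finite sets, namely the compact space $\mathbb P^1(\hat{\mathbb Z})$. Prescribing $\xi_n$ defines an open and closed subset.

An ordinary slope $\alpha$ gives the profinite slope $\alpha_n=\mathbb Z\alpha+nP$. We call such profinite slopes *rational*. Every subgroup with quotient $\mathbb Z/n$ has the form $\alpha_n$. Also $\alpha_n=\beta_n$ if and only if $n\mid\Delta(\alpha,\beta)$.

A *pair* $(X,\xi)$ is a 3-manifold $X$ with a profinite slope $\xi^j$ on each boundary torus. Put
$$\Gamma_n(X,\xi)=\pi_1X/\langle\langle\xi^1_n,\dots,\xi^r_n\rangle\rangle .$$
The group $\Gamma_{kn}$ surjects onto $\Gamma_n$. Call the pair *large* if some $\Gamma_n$ is large. A *quotient of the pair* is a quotient of some $\Gamma_n$.

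If $\alpha$ is a tuple of ordinary slopes, then $\pi_1X(\alpha)$ surjects onto $\Gamma_n(X,\alpha)$. Moreover, every quotient of $\pi_1X(\alpha)$ of exponent dividing $n$ is a quotient of $\Gamma_n(X,\alpha)$.

**Lemma 3.** *Let $Z$ be a closed set of tuples $\xi$ such that every pair $(X,\xi)$ with $\xi\in Z$ is large. Then $d_F(X(\alpha))$ is bounded over the rational tuples $\alpha\in Z$.*

*Proof.* For each $\xi\in Z$, choose $n$ with $\Gamma_n(X,\xi)$ large. This group is constant on the open set $\{\xi':\xi'_n=\xi_n\}$. Finitely many such sets cover $Z$. So each $\pi_1X(\alpha)$ surjects onto one of finitely many large groups. ∎

**Lemma 4.**

1. *If $X$ is hyperbolic and no $\xi^j$ is rational, then $(X,\xi)$ is large.*
2. *If $\xi^1=\beta$ is rational and $(X(\beta),\xi')$ is large, where $\xi'=(\xi^2,\dots,\xi^r)$, then $(X,\xi)$ is large.*

*Proof.* (1) Suppose $k\alpha\in\bigcap_n\xi^j_n$, with $\alpha$ primitive and $k\geq1$. The image of $\alpha$ in $P_j/\xi^j_{kn}\cong\mathbb Z/kn$ is killed by $k$, so it is a multiple of $n$. Thus $\alpha\in\xi^j_n$, and so $\xi^j_n=\alpha_n$ for all $n$. This contradicts the hypothesis. Hence $\bigcap_n\xi_n^j=0$, and Lemma 1 applies for sufficiently divisible $n$.

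(2) Suppose $\Gamma_n(X(\beta),\xi')$ is large, and let $\gamma$ be the core of the filling. By (T2), its quotient by some power $\gamma^k$ is large. That quotient is a quotient of $\Gamma_{kn}(X,\xi)$. ∎

**Proposition 5.** *A pair with a non-elementary finite quotient is large.*

*Proof.* Fix a non-elementary group $Q$. Call a pair *bad* if it has $Q$ as a quotient and is not large. Suppose bad pairs exist. By (T3), choose a bad pair $(X,\xi)$ with $v(X)$ least. Let $\rho:\pi_1X\to Q$ be the given surjection.

**Step 1: spheres.** If $X=X_1\#X_2$, then $\Gamma_n(X,\xi)$ is the free product of the corresponding groups for $X_1$ and $X_2$. So $\rho(\pi_1X_1)*\rho(\pi_1X_2)$ is a quotient of the pair. The two factors do not both have order $2$, since dihedral groups are elementary. By (T4), one factor is trivial. The other summand then carries a bad pair. Repeating this, we may assume $X$ is prime.

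**Step 2: tori.** We claim that every torus $T$ embedded in the interior of a bad pair separates, and that one side carries a bad pair.

Let $A=\rho(\pi_1T)$, an abelian group with two generators. If $T$ does not separate, the pair surjects onto an HNN extension of $\rho(\pi_1(X\setminus T))$ along $A$. By (T4), $A$ is the whole base group. Then $A$ is normal in $Q$ with cyclic quotient, so $Q$ is elementary, a contradiction.

So $X=X_1\cup_TX_2$, and the pair surjects onto $\rho(\pi_1X_1)*_A\rho(\pi_1X_2)$. If both indices were $2$, then $A$ would be normal and $Q/A$ would be a quotient of $D_\infty$, making $Q$ elementary. By (T4), we may therefore assume
$$\rho(\pi_1X_2)=A,\qquad \rho(\pi_1X_1)=Q.$$
Since $Q$ is non-elementary, $[Q:A]\ge3$.

We shall replace $X_2$ by a profinite slope on $T$. Let $H_n$ be the quotient of $H_1(X_2;\mathbb Z/n)$ by the images of those $\xi^j_n$ that lie on $\partial X_2\setminus T$. Then $H_n=H_{kn}/nH_{kn}$.

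*The map $\pi_1T\to H_n$ is onto.* Otherwise there is a prime $p$ and a surjection $H_n\to\mathbb Z/p$ that vanishes on $\pi_1T$. Extend it by zero on $\pi_1X_1$ to get $\psi:\pi_1X\to\mathbb Z/p$. Under $(\rho,\psi)$, the groups $\pi_1X_1$ and $\pi_1T$ have images $Q\times0$ and $A\times0$. The image of $\pi_1X_2$ strictly contains $A\times0$. The amalgam of these images is a quotient of the pair, and is large by (T4). This is a contradiction.

*The group $H_n$ is cyclic of order $n$.* Fill $\partial X_2\setminus T$ along ordinary slopes $\alpha^j$ with $\alpha^j_n=\xi_n^j$. This gives a manifold $W$ with $\partial W=T$ and $H_n=H_1(W;\mathbb Z/n)$. For each prime $p\mid n$, Poincaré–Lefschetz duality shows that the image of $H_1(T;\mathbb F_p)$ in $H_1(W;\mathbb F_p)=H_n/pH_n$ is one-dimensional. This image is everything, so $H_n$ is cyclic. Since $b_1(W)\ge1$, its order is $n$.

It follows that $\eta_n=\ker(\pi_1T\to H_n)$ defines a profinite slope $\eta$ on $T$. Together with the $\xi^j$ on $\partial X_1\setminus T$, it gives a pair $(X_1,\xi')$. The natural map $\pi_1X_1\to\Gamma_n(X_1,\xi')$ and the composite
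$$\pi_1X_2\to H_n\cong\pi_1T/\eta_n\to\Gamma_n(X_1,\xi')$$
agree on $\pi_1T$. They induce a surjection $\Gamma_n(X,\xi)\to\Gamma_n(X_1,\xi')$, so $(X_1,\xi')$ is not large.

Finally, $\rho(\pi_1X_2)$ is finite abelian. So for sufficiently divisible $n$, the restriction of $\rho$ to $\pi_1X_2$ factors through $H_n$, and $\rho$ kills $\eta_n$. Thus $Q$ is a quotient of $(X_1,\xi')$. This proves the claim.

Apply the claim successively to the tori in the torus decomposition of $X$. We obtain a bad pair $(Y,\zeta)$ in which $Y$ is a Seifert fibered or hyperbolic piece of $X$.

**Step 3: $Y$ is Seifert fibered.** The regular fiber generates a cyclic normal subgroup of $\Gamma_n(Y,\zeta)$. The quotient is the group of a closed 2-orbifold. It is obtained from the base orbifold by capping each boundary circle with a disc containing at most one cone point.

This group is not large, so the orbifold is not hyperbolic. Its only singularities are cone points. Its group is therefore cyclic, dihedral, $A_4$, $S_4$, $A_5$ or a plane crystallographic group. Each of these has a two-generator abelian normal subgroup of index at most $60$. The preimage of that subgroup in $\Gamma_n(Y,\zeta)$ is metabelian and has three generators. So $Q$ is elementary, a contradiction.

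**Step 4: $Y$ is hyperbolic.** By Lemma 4(1), some $\zeta^j$ is a rational slope $\beta$. Let $\zeta'$ consist of the other slopes. The surjection to $Q$ kills $\beta$, so $Q$ is a quotient of $(Y(\beta),\zeta')$. By Lemma 4(2), this pair is bad. But Lemma 2 gives $v(Y(\beta))<\operatorname{vol}(Y)\le v(X)$, contradicting minimality. ∎

## 4. Proofs of Theorems B and C

*Proof of Theorem C.* Let $Z$ be the set of $\xi$ for which $\Gamma_{|Q|}(X,\xi)$ surjects onto $Q$. It is closed, and it contains every $\alpha$ for which $\pi_1X(\alpha)$ surjects onto $Q$. Proposition 5 and Lemma 3 give (1). Then (T3) gives (2).

For the converse, a subgroup of index at most $d$ surjects onto $F_2$, and hence onto $A_6$. Let $\pi_1N$ act on the cosets of the kernel. The image embeds in $S_{360d}$, and $A_6$ is a quotient of one of its subgroups. A non-abelian simple subquotient of an elementary group has order at most $60$. So the image is non-elementary. ∎

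*Proof of Theorem B.* The set $E$ is finite by (T1) and hyperbolic Dehn surgery [Th].

Suppose $n$ exists. The set $Z=\{\xi:\xi_n\ne\beta_n\text{ for all }\beta\in E\}$ is closed, contains $\mathcal A$, and misses $E$. By Lemma 4, every pair $(M,\xi)$ with $\xi\in Z$ is large. Lemma 3 gives the bound.

Conversely, suppose $d_F\le d$ on $\mathcal A$, and put $n=(360d)!$. Let $\alpha\in\mathcal A$. By Theorem C, $\Gamma_n(M,\alpha)$ has a non-elementary finite quotient. If $n\mid\Delta(\alpha,\beta)$, then $\Gamma_n(M,\beta)=\Gamma_n(M,\alpha)$, so $(M,\beta)$ is large by Proposition 5. Then $\pi_1M(\beta)$ is large, and $\beta\notin E$. ∎

## 5. Proof of Theorem A

We use three facts about a hyperbolic two-bridge knot $K$ and $r\in\mathbb Q$.

- The universal cover of $K(r)$ is $\mathbb R^3$ [De, GO]. In particular, all its covers are irreducible.
- If $r\notin\mathbb Z$, then $K(r)$ is non-Haken [HT].
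- If $K(r)$ is neither hyperbolic nor toroidal, then $r\in\{\pm1,\pm2,\pm3\}$ [BW].

**Lemma 6.** *If $r\in\mathbb Q$ and $\pi_1K(r)$ is not large, then $K$ is the figure-eight knot and $r=0$.*

*Proof.* A closed aspherical 3-manifold whose group is not large has Euclidean, Nil or Sol geometry (see [AFW]). It is therefore a torus bundle, a union of two twisted $I$-bundles over the Klein bottle, or Seifert fibered over $S^2(2,3,6)$, $S^2(2,4,4)$ or $S^2(3,3,3)$. Since $H_1(K(r))$ is cyclic, only torus bundles and the base $S^2(2,3,6)$ can occur.

If $r\ne0$, then $H_1$ is finite. So the base is $S^2(2,3,6)$, the manifold is atoroidal, and $6$ divides the numerator of $r$. This contradicts [BW]. If $r=0$, then $b_1=1$ and the manifold is a torus bundle in either case. By [Ga], $K$ is then fibered of genus one, so it is the figure-eight knot. ∎

For the figure-eight knot, Theorem B gives no bound near the profinite slope $0$. The next proposition supplies Haken covers there. Related covers and quotients appear in [Ba, DT].

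**Proposition 7.** *If $K$ is the figure-eight knot and $3\mid m$, then $d_H(K(m/l))\le12$.*

*Proof.* The manifold $K(0)$ is Haken, so let $m\neq0$. Since $K$ is amphichiral, we may assume $m>0$. Then $k=m/3+l\ge2$.

The knot group is $\langle x,y\mid wx=yw\rangle$, where $w=x^{-1}yxy^{-1}$. The meridian is $x$. The longitude is $\tilde ww$, where $\tilde w=y^{-1}xyx^{-1}$. In $\langle a,b\mid a^3,b^3,(ab)^4\rangle$, put $x=a^{-1}b$ and $y=ba^{-1}$. Then
$$w=b^{-1}(ababa)b^{-1}=ba^{-1}b,\qquad \tilde w=a(babab)^{-1}a=a^{-1}ba^{-1}.$$
Hence $wx=yw$, $\tilde ww=x^3$ and $wx^{-1}=b$. So $\pi_1K(m/l)$ surjects onto
$$G_k=\langle a,b\mid a^3,\ b^3,\ (ab)^4,\ (a^{-1}b)^{3k}\rangle .$$

Map $G_k$ onto $A_4$ by $a\mapsto(123)$ and $b\mapsto(234)$, and let $G_k'$ be the kernel. The kernel of $\mathbb Z/3*\mathbb Z/3\to A_4$ acts freely on the Bass–Serre tree, with quotient the edge graph of a cube. The conjugates of $(ab)^2$ represent the six faces. The conjugates of $(a^{-1}b)^3$ represent the four hexagons that turn alternately left and right; each omits two antipodal vertices. So $G'_k$ is the fundamental group of this graph modulo the squares of the faces and the $k$-th powers of the hexagons.

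Let $D_k$ be the dihedral group of order $2k$, and consider the nontrivial amalgam
$$R_k=\langle u,v,g\mid u^2,v^2,g^2,(uv)^2,(uvg)^k\rangle=(\mathbb Z/2)^2*_{\langle uv\rangle}D_k .$$
Label the vertical edges of the cube $1,u,uv,v$ in cyclic order. Label by $g$ the two horizontal edges joining the vertical edges labelled $1$ and $u$. Label all other edges $1$.

The faces read $g,g,gug,v,u,v$, all of order two. Each hexagon contains two opposite vertical edges and exactly one edge labelled $g$, so it reads a conjugate of $uvg$. The labels thus define a homomorphism $G'_k\to R_k$. It is onto, because the edges labelled $1$ form a spanning tree.

So the group of a 12-fold cover of $K(m/l)$ acts on a tree without a fixed point. This cover is irreducible, hence Haken. ∎

*Proof of Theorem A.* Suppose $n$ divides no denominator in $\mathcal A$. If $K$ is not the figure-eight knot, Lemma 6 gives $E=\{1/0\}$, and Theorem B gives the bound.

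For the figure-eight knot, $E\subset\{1/0,0\}$. Proposition 7 handles the slopes with $3\mid m$. For the remaining slopes in $\mathcal A$, the integer $3n$ divides neither $m$ nor $l$, so Theorem B applies.

Conversely, suppose $d\ge2$ and $d!\mid l$. Let $\mu$ and $\lambda$ be the meridian and longitude. A homomorphism $\pi_1K(m/l)\to S_d$ kills $\mu^l$, $\lambda^l$ and $\mu^m\lambda^l$. Since $\gcd(m,l)=1$, it kills $\mu$, and so is trivial. Thus $K(m/l)$ has no nontrivial connected cover of degree at most $d$. It is non-Haken, so $d_H(K(m/l))>d$. ∎

## 6. Proof of Theorem D

We use Walsh's decomposition of $S^3$ into wedges. Her surface encloses $2p$ link components, which is what forces $p/q<1/4$. Ours encloses $p+1$. We prove incompressibility directly in the filled manifold.

### 6.1 The cover and its slopes

Let $L(\theta,\varphi)\subset S^3\subset\mathbb C^2$ be the great circle in the real plane with oriented basis $(e^{i\theta},0),(0,e^{i\varphi})$. As a set, it depends only on the angles modulo $\pi$. Two such circles are disjoint exactly when $\sin(\theta-\theta')\sin(\varphi-\varphi')\neq0$. Orient $S^3$ so that their linking number is the sign of this product.

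Complex conjugation and the map $(z,w)\mapsto(e^{2\pi i/q}z,e^{2\pi ip/q}w)$ generate a dihedral group of order $2q$. The quotient map is the dihedral branched cover of $(S^3,K_{p/q})$, and the preimage of the knot is
$$L=\bigcup_{k=0}^{q-1}L(2\pi k/q,\,2\pi kp/q)$$
[Wa, §3.4]. Our orientation fixes the chirality of $K_{p/q}$. Index the components as $L_x=L(\theta_x,\varphi_x)$, for $x\in\mathbb Z/q$, so that modulo $\pi$
$$\varphi_x=\pi x/q,\qquad\theta_{x+p}=\theta_x+\pi/q.$$

On each component, let $\tilde\mu$ be the meridian, which double covers $\mu$, and let $\tilde\lambda$ be a lift of $\lambda$. The preimage of a Seifert surface shows that the sum of all the $\tilde\lambda$ is null-homologous in $S^3\setminus L$. So $\tilde\lambda$ links its own component $1-s$ times. The framing with linking number $+1$ is therefore $\beta=\tilde\lambda+s\tilde\mu$.

The cover of $K_{p/q}(m/l)$ is obtained by surgery on every component along $\tilde\alpha=(m/2)\tilde\mu+l\tilde\lambda$. The hypotheses say that
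$$\Delta(\tilde\alpha,\tilde\mu)=l\ge2,\qquad\Delta(\tilde\alpha,\beta)=|m/2-sl|\ge2.$$

If $p=1$, then $L$ consists of $q\ge5$ fibers of a Hopf fibration with fiber slope $\beta$. The cover is then Seifert fibered over $S^2$ with $q$ exceptional fibers. So it is irreducible and contains an incompressible torus.

Assume from now on that $p\ge2$. Then the knot is hyperbolic [HT], and the cover is irreducible, as noted in Section 5.

### 6.2 The surface

Color $0,\dots,p$ red and $p+1,\dots,q-1$ blue. Each color is an interval of at least $p+1$ integers. A *class* is a residue class modulo $p$ within one of these intervals. In the cyclic order of the $\theta_x$, the successor of $x$ is $x+p$. So the classes are exactly the maximal monochromatic runs in this order.

In $\mathbb R/\pi\mathbb Z$, choose a closed interval $I$ that contains the red $\varphi_x$ in its interior and no blue one. Choose a union $J$ of $p$ disjoint closed intervals, each containing the $\theta_x$ of one red class in its interior and no other $\theta_x$. Reading arguments modulo $\pi$, set
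$$H=\{|w|\ge|z|,\ \arg w\in I\}\ \cup\ \{|z|\ge|w|,\ \arg z\in J\}.$$

The first set consists of two balls. The second consists of $2p$ balls, each meeting each of the first two in a disc. So $H$ is a handlebody of genus $2p-1$. Put $S=\partial H$.

The other side of $S$ has the same description, with the complementary intervals and the blue components. The argument below applies to either side. So let $H$ be either one, with components indexed by the integer interval $[a,a']$, where $a'\ge a+p$. Call $a$ and $a'$ *extreme*, and the other indices *inner*. It suffices to prove that $S$ is incompressible in $H$ after the surgeries.

Each of the first two balls is a cylinder $B=D^2\times(\text{interval})$, with coordinates $(z,\arg w)$. The component $L_x$ meets $B$ in a horizontal diameter of direction $\theta_x$, which we call *strand $x$*. The height of the strand increases with $x$.

The other $2p$ balls are attached to $B$ along disjoint vertical *strips*. Each class has two opposite strips, and its strands run from one to the other. In each of these $2p$ balls, $L$ is a product family of arcs joining the two attaching discs. So we may regard $H$ as two such cylinders glued along their strips.

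For strands $x,x'$ of one class in $B$, let $\omega(x,x')$ be a loop made of these two strands and an arc in each of their two strips. We have the following linking property.

$(*)$ *If $x<y<x'$ and $y$ is in a different class, then $\omega(x,x')$ generates $H_1(B\setminus\text{strand }y)\cong\mathbb Z$.*

Indeed, such a loop bounds a disc swept out by horizontal diameters with ends in the two strips. Strand $y$ crosses this disc once, on the axis of $B$.

### 6.3 Surgery on the inner components

Let $W_0$ be the exterior of $L$ in $H$, and let $\mathcal F\subset W_0$ be the union of the punctured strips. Let $W_1$ be obtained from $W_0$ by filling the inner components along $\tilde\alpha$.

**Lemma 8.** *$S$ is incompressible in $W_1$.*

*Proof.* Suppose $D$ is a compressing disc. Arrange that it meets the filling solid tori in $k$ meridian discs, whose boundaries each meet $\mathcal F$ in exactly $2l$ points. Arrange also that $P=D\cap W_0$ is transverse to $\mathcal F$. Choose $D$ with $(k,|P\cap\mathcal F|)$ lexicographically least.

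No component of $P\cap\mathcal F$ cuts a disc off $\mathcal F$. To see this, take an innermost such component. If it is a circle or an arc ending on $S$, surgery on $D$ gives a simpler compressing disc. If it is an arc ending on a puncture, its ends have opposite intersection signs, so they lie on different meridian discs. Pushing $D$ across the disc then lowers $k$ by two.

Cut $P$ along $\mathcal F$ into *faces*. Suppose the boundary of a face $f$ has $b_f$ arcs on $S$ and $c_f$ arcs on tubes around strands. We call the latter arcs *corners*; they lie only on inner strands. The boundary of $f$ then has $b_f+c_f$ arcs in $\mathcal F$. Hence
$$1-k=\chi(P)=\sum_f\Big(\chi(f)-\frac{b_f+c_f}2\Big),\qquad\sum_fc_f=2lk\ge4k.$$
It follows that $\sum_f(\chi(f)-b_f/2-c_f/4)\ge1$. So some face $f$ is a disc with $2b_f+c_f\le3$. It lies in one cylinder $B$. We rule out each possibility.

*Case 1: $\partial f$ is a circle in a strip.* It encloses a puncture. So $f$ separates the two ends of a strand that it misses, which is impossible.

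*Case 2: $\partial f=\partial D$.* Since $\partial D$ is essential in $S$, there are strips on both sides of $f$. Each class, together with its strips, lies on one side. Choose a class on the side opposite to $a$. It contains some $y$ with $a<y<a+p$. Then $\omega(a,a+p)$ lies in a ball missing strand $y$, contradicting $(*)$.

*Case 3: $b_f=1$ and $c_f=0$.* The arc of $\partial f$ in a strip has punctures on both sides. So $f$ separates two strands of one class. But these strands are joined by the opposite strip, which $f$ misses.

*Case 4: $b_f=c_f=1$.* The corner lies on an inner strand $y$. Put $x=\min(y-1,a'-p)$, so that $a\le x<y<x+p\le a'$. Extend $f$ to a disc bounded by strand $y$ and an arc in $\partial B$. Intersection with this disc gives an isomorphism $H_1(B\setminus\text{strand }y)\to\mathbb Z$. The disc misses $\omega(x,x+p)$, contradicting $(*)$.

*Case 5: $b_f=0$ and $c_f>0$.* The boundary of $f$ alternates between the two strips of one class, so $c_f=2$. If the corners lie on distinct strands $x<x'$, then $f$ gives a null-homotopy of $\omega(x,x')$ missing strand $x+1$. Since $p\ge2$, this contradicts $(*)$.

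Suppose both corners lie on one strand $x$. Add to $f$ one of the two rectangles between the corners on the tube around $x$. The result is an annulus with one boundary circle in each strip. With two discs in the strips, it bounds a ball $U\subset B$. Choose the rectangle so that $U$ contains strand $x$.

The arcs of $\partial f$ cut no disc off $\mathcal F$, so $U$ contains a second strand $x'$ of the same class. It misses the strands of all other classes. So $\omega(x,x')$ is null-homotopic in the complement of strand $\min(x,x')+1$, contradicting $(*)$. ∎

### 6.4 Surgery on the extreme components

The index $a$ is first both in its color and in its class. Decrease $\theta_a$ and $\varphi_a$ linearly until they reach $\partial J$ and $\partial I$ at the same time. The circles $L(\theta,\varphi)$ sweep out an embedded annulus in $H$ from $L_a$ to a curve on $S$, missing the other components.

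By the linking formula, this annulus has slope $\beta$ on $L_a$. The curve on $S$ is essential, because $L_a$ meets a strip exactly once. Increasing both angles gives such an annulus for $L_{a'}$, again of slope $\beta$. We now use the following form of [CGLS, Theorem 2.4.3].

**Lemma 9.** *Let $S$ be an incompressible boundary component of a 3-manifold $W$, of genus at least two. Suppose an embedded annulus joins an essential curve on $S$ to a slope $\beta$ on a boundary torus. If $\Delta(\alpha,\beta)\ge2$, then $S$ is incompressible in $W(\alpha)$.*

*Proof.* A regular neighborhood $U$ of the union of the annulus and the filling solid torus is a solid torus. Its frontier is an annulus $A$ winding $\Delta(\alpha,\beta)\geq2$ times around $U$. So $A$ is incompressible and boundary-incompressible in $U$.

Outside $U$, the annulus $A$ is incompressible because $S$ is incompressible in $W$. A boundary compression of $A$ outside $U$ would give a disc in $W$ whose boundary cuts a once-punctured torus off $S$. This curve is essential, since $S$ has genus at least two. So there is no such compression.

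Thus, if $S$ compressed in $W(\alpha)$, there would be a compressing disc disjoint from $A$. It would lie in $W$, or compress the annulus $U\cap S$ in $U$. Both are impossible. ∎

Apply Lemma 9 to the two extreme components in turn, starting from $W_1$. This shows that $S$ is incompressible on each side after all the surgeries. Hence it is incompressible in the filled cover, which proves Theorem D. ∎
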